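\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1 }}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Perp}{\operatorname{Perp}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\smallo}{\operatorname{o}}
\newcommand{\mBM}{m_{\rm BM}}

\title{Failure of equidistribution for divergent groups\\ in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
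\maketitle

\begin{abstract}
Let $\Ga$ be a discrete group of isometries in pinched negative curvature,
with nonarithmetic length spectrum, whose Poincar\'e series diverges at its
critical exponent $\delta$. We prove that the orbits of $\Ga$ need not
equidistribute towards the Patterson-Sullivan measure, that ratios of orbital
functions need not converge, and that the geodesic flow need not be locally
mixing. We construct such Kleinian groups in $\HH^n_\RR$ for every
$\delta\in\;]0,\frac{n-1}{2}]$. We also construct examples of finite covolume,
in every dimension, with curvature in $[-4-\epsilon,-1]$, which is the optimal
pinching. For these, we count orbit points and closed geodesics along suitable
sequences of radii. The former equidistribute towards atomic conformal
densities, and the latter towards measures carried by divergent geodesics.
\end{abstract}

\section{Introduction}

Let $\wt M$ be a Hadamard manifold of dimension $n\geq 2$ with pinched negative
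curvature. Let $\Ga$ be a torsion-free nonelementary discrete group of
isometries of $\wt M$, let $M=\Ga\backslash\wt M$, and let $(g^t)_{t\in\RR}$ be
the geodesic flow. The group $\Ga$ is {\it divergent} if its Poincar\'e series
$\sum_{\ga\in\Ga}e^{-s\,d(x,\ga x)}$ diverges when $s$ is the critical exponent
$\delta$. In this case, the Patterson-Sullivan density $(\mu_x)_{x\in\wt M}$ is
unique up to a scalar, and the geodesic flow is conservative and ergodic for the
Bowen-Margulis measure $\mBM$, which may be infinite \cite{Sul79,Rob03}. We write
$\Delta_z$ for the Dirac mass at $z$, $\|\mu\|$ for the mass of a measure $\mu$,
and
$$
N_{x,y}(t)=\card\{\ga\in\Ga\;:\;d(x,\ga y)\leq t\}\,.
$$

Assume that the length spectrum of $M$ is nonarithmetic, that is, it generates a
dense subgroup of $\RR$. This holds if $\wt M=\HH^n_\RR$ or if $\Ga$ has a
parabolic element, see \cite{Dal00}. When $\mBM$ is finite, the theorems of
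Babillot \cite{Bab02} and Roblin \cite{Rob03}, which extend those of Margulis
\cite{Mar69}, give the following properties as $t\to+\infty$.
\begin{itemize}
\item[(E)] {\it Equidistribution.} For all $x,y\in\wt M$, the measures
$\frac{1}{N_{x,y}(t)}\sum_{d(x,\ga y)\leq t}\Delta_{\ga y}$ on
$\wt M\cup\partial_\infty\wt M$ weak-star converge to $\mu_x/\|\mu_x\|$.
\item[(R)] {\it Ratio limit.} For all $x,x',y\in\wt M$, the ratio
$N_{x,y}(t)/N_{x',y}(t)$ converges.
\item[(M)] {\it Local mixing.} There is a positive function $c(t)$ such that, for
all continuous functions $\phi,\psi$ with compact support on $T^1M$,
$$
c(t)\int\phi\;(\psi\circ g^t)\;d\mBM\;\longrightarrow\;
\int\phi\;d\mBM\int\psi\;d\mBM\,.
$$
\end{itemize}
None of these statements prescribes a rate of growth, and all three make sense
for every divergent group. The problem that we consider is whether they hold in
this generality.

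In infinite measure, counting and mixing asymptotics have been obtained for
abelian covers by Pollicott-Sharp \cite{PS94} and Oh-Pan \cite{OP19}, and for
Schottky groups with regularly varying cusps by Vidotto \cite{Vid19}. Dal'Bo,
Peign\'e, Picaud and Sambusetti \cite{DPPS17,DPPS19} constructed lattices whose
orbital or volume growth is not purely exponential. Their results concern orders
of growth, which the normalisations in (E), (R) and (M) remove. To our knowledge,
the literature contains no divergent group with nonarithmetic length spectrum for
which one of these properties is shown to fail.

We answer the problem negatively, first in constant curvature.

\begin{theo}\label{theo:klein}
For all $n\geq 2$ and $\delta\in\;]0,\frac{n-1}{2}]$, there exists a discrete,
free, Zariski-dense group of orientation-preserving isometries of $\HH^n_\RR$,
divergent with critical exponent $\delta$, which has none of the properties
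{\rm (E), (R), (M)}.
\end{theo}

These groups are infinitely generated, and we make no claim when
$\delta>\frac{n-1}{2}$. In variable curvature, the three properties already fail
for lattices.

\begin{theo}\label{theo:lattice}
Let $M$ be a connected noncompact manifold of dimension $n\geq 2$ which admits a
complete hyperbolic metric of finite volume, and let $b>2$. Then $M$ carries a
smooth complete metric of finite volume, with sectional curvature in $[-b^2,-1]$,
for which $\Ga=\pi_1(M)$ is divergent and has none of the properties
{\rm (E), (R), (M)}. Furthermore, there exist $x,x'\in\wt M$ such that
$\Vol B(x,t)/\Vol B(x',t)$ has no limit as $t\to+\infty$.
\end{theo}

The condition $b>2$ is optimal. Indeed, a finite volume manifold with curvature
in $[-4,-1]$ has finite Bowen-Margulis measure by \cite[Theo.~1.1]{DPPS19}, hence
satisfies (E), (R) and (M).

We deduce Theorem \ref{theo:lattice} from exact asymptotics along sequences of
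radii. Let $H$ be a horoball of $\wt M$ which covers an embedded cusp
neighbourhood of $M$, let $\xi$ be its point at infinity and $\Pi$ its stabiliser
in $\Ga$. Let $\ell(x,\ga H)$ be the signed distance from $x$ to $\ga\,\partial H$,
which is negative inside $\ga H$. For $s>\delta$, the {\it Eisenstein measures}
$$
E^s_x=\sum_{\ga\in\Ga/\Pi}e^{-s\,\ell(x,\,\ga H)}\;\Delta_{\ga\xi}
$$
form a purely atomic conformal density of dimension $s$. Let $\Perp$ be the set of
oriented common perpendiculars from the cusp neighbourhood to itself, that is, of
images in $M$ of shortest segments between distinct translates of $H$. For
$\alpha\in\Perp$, let $\ell(\alpha)$ be its length, and let $\Leb_\alpha$ be the
Lebesgue measure along the orbit of the geodesic flow which extends $\alpha$. This
orbit goes to the cusp in both directions. Let $\Per(t)$ be the set of primitive
oriented closed geodesics $c$ of length at most $t$, and let $\Leb_c$ be the
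Lebesgue measure along the corresponding periodic orbit.

\begin{theo}\label{theo:limits}
The metric in Theorem \ref{theo:lattice} and a number $s_+>\delta$ may be chosen
as follows. For every $s\in\;]\delta,s_+]$, there exist sequences
$t_k\to+\infty$ and $A_k>0$ such that, for all $x,y\in\wt M$ and for the
weak-star convergence of measures,
\begin{align}
\frac{1}{A_k}\sum_{\ga\in\Ga,\;d(x,\ga y)\leq t_k}
\Delta_{\ga y}\otimes\Delta_{\ga^{-1}x}
&\;\longrightarrow\;E^s_x\otimes E^s_y\,,\label{eq:orbit}\\
\frac{1}{A_k}\;\Vol B(x,t_k)
&\;\longrightarrow\;\|E^s_x\|\int_{z\in M}\|E^s_z\|\;d\Vol(z)<+\infty\,,
\label{eq:volume}\\
\frac{1}{A_k}\;\card\Per(t_k)
&\;\longrightarrow\sum_{\alpha\in\Perp}e^{-s\,\ell(\alpha)}\,,\label{eq:percount}\\
\frac{1}{A_k}\sum_{c\in\Per(t_k)}\Leb_c
&\;\longrightarrow\sum_{\alpha\in\Perp}e^{-s\,\ell(\alpha)}\;\Leb_\alpha\,.
\label{eq:perequid}
\end{align}
\end{theo}

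Thus the measures in (E) have a continuum of limit points. The limit in Equation
\eqref{eq:perequid} is singular with respect to $\mBM$, so the closed geodesics do
not equidistribute towards $\mBM$ under any normalisation.

Both constructions approach the critical exponent from below by successive
approximations. At each stage, we insert very far away a family of elements which
barely changes the critical exponent, but which outnumbers, at one radius, all the
elements constructed before. Most orbit points at this radius are then obtained
from exactly one of the new elements. The model for this mechanism is Dyson's
example of a recurrent Markov chain without the strong ratio limit property, see
\cite[\S I.10]{Chu67}. The idea of controlling a Poincar\'e series by a warped
product metric in a cusp is due to Dal'Bo, Otal and Peign\'e \cite{DOP00}.

Section \ref{sec:background} gives an obstruction to (E) and (M). The metrics are
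constructed in Section \ref{sec:cusps}, and Theorems \ref{theo:limits} and
\ref{theo:lattice} are proved in Section \ref{sec:counting}. Section
\ref{sec:klein}, which depends only on Section \ref{sec:background}, contains the
proof of Theorem \ref{theo:klein}.

\section{Conformal densities, shadows and mixing}\label{sec:background}

Let $\wt M$ and $\Ga$ be as in the introduction, with $\Ga$ divergent, and let
$o\in\wt M$. We write $f\asymp f'$ if $f/f'$ lies between two positive constants.

\subsection{Patterson-Sullivan and Bowen-Margulis measures}

The following facts may be found in \cite[Chap.~1]{Rob03}. The measures $\mu_x$
satisfy $\ga_*\mu_x=\mu_{\ga x}$ and
$\frac{d\mu_x}{d\mu_y}(\zeta)=e^{-\delta\beta_\zeta(x,y)}$, where
$\beta_\zeta(x,y)=\lim_{z\to\zeta}d(x,z)-d(y,z)$. Since $\Ga$ is divergent, they
have no atoms. If $v_\pm$ are the endpoints of the geodesic line of
$v\in T^1\wt M$, the lift of $\mBM$ is
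$$
d\wt m_{\rm BM}(v)=e^{2\delta\,(v_-|v_+)_o}\;d\mu_o(v_-)\,d\mu_o(v_+)\,dt\,,
$$
where the Gromov product $(v_-|v_+)_o$ lies between $0$ and the distance from $o$
to this line. We denote the footpoint of $v$ by $\pi(v)$.

Let $O_r(x,y)$ be the set of endpoints of the rays from $x$ which meet $B(y,r)$.
By Sullivan's shadow lemma, there exists $r_0>0$ such that for each $r\geq r_0$,
uniformly in $\ga\in\Ga$,
\begin{equation}\label{eq:shadow}
\mu_o(O_r(o,\ga o))\asymp e^{-\delta\,d(o,\ga o)}
\quad\text{and}\quad\mu_o(O_r(\ga o,o))\asymp 1\,.
\end{equation}
The second estimate follows from the first one for $\ga^{-1}$, by equivariance and
conformality.

\subsection{An obstruction to equidistribution and mixing}

We compare correlations with orbit counts by unfolding, as in
\cite[Chap.~4]{Rob03}.

\begin{lemm}\label{lem:obstruction}
Assume that there exist $\zeta\in\partial_\infty\wt M$, $c>0$, a sequence
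$t_k\to+\infty$ and nonempty finite subsets $F_k$ of $\Ga$ such that
\begin{enumerate}
\item $|d(o,\ga o)-t_k|\leq c$ for every $\ga\in F_k$,
\item every neighbourhood of $\zeta$ contains $F_k\,o$ for $k$ large,
\item for every $r\geq 0$, we have $N_{o,o}(t_k+r)=\bigO(\card F_k)$ as
$k\to+\infty$.
\end{enumerate}
Then $\Ga$ satisfies neither {\rm (E)} nor {\rm (M)}.
\end{lemm}

\dem Any limit point of the measures in (E), with $x=y=o$ and $t=t_k+c$, has an
atom at $\zeta$. Hence (E) fails.

There exists $r_1\geq r_0$ such that, if $d(o,\ga o)$ is large, every geodesic line
from $O_{r_0}(\ga o,o)$ to $O_{r_0}(o,\ga o)$ meets $B(o,r_1)$ and then
$B(\ga o,r_1)$. Let $\chi:\wt M\to[0,1]$ be continuous, equal to $1$ on
$B(o,3r_1+c+1)$, with support in a ball $B(o,r_2)$. For every continuous
$f:\partial_\infty\wt M\to[0,1]$, let
$$
I_f(t)=\sum_{\ga\in\Ga}\int_{T^1\wt M}
f(v_+)\,\chi(\pi(v))\;\chi(\ga^{-1}\pi(g^tv))\;d\wt m_{\rm BM}(v)\,.
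$$
This is the correlation at time $t$ of the functions on $T^1M$ obtained by summing
$f(v_+)\chi(\pi(v))$ and $\chi(\pi(v))$ over the orbits of $\Ga$.

If $t>0$ and the integrand indexed by $\ga$ is nonzero at $v$, then
$|d(o,\ga o)-t|\leq 2r_2$ and $v_+\in O_{2r_2}(o,\ga o)$. By Equation
\eqref{eq:shadow} and Assumption (3),
$$
I_1(t_k)=\bigO\big(e^{-\delta t_k}N_{o,o}(t_k+2r_2)\big)
=\bigO\big(e^{-\delta t_k}\card F_k\big)\,.
$$
Now assume that $f=1$ near $\zeta$. If $k$ is large and $\ga\in F_k$, then $f=1$ on
$O_{r_0}(o,\ga o)$. For $t=t_k$, the integrand indexed by $\ga$ is therefore equal
to $1$ on an interval of length $1$ in each of the above geodesic lines. Hence
$I_f(t_k)\geq c'e^{-\delta t_k}\card F_k$ for $k$ large, where $c'>0$ does not
depend on $f$. So $\liminf I_f(t_k)/I_1(t_k)$ has a positive lower bound which is
independent of $f$.

Under (M), this ratio would converge to
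$$
\int f(v_+)\,\chi(\pi(v))\,d\wt m_{\rm BM}(v)\;\Big/
\int\chi(\pi(v))\,d\wt m_{\rm BM}(v)\,.
$$
Since $\mu_o(\{\zeta\})=0$, this tends to $0$ as the support of $f$ shrinks to
$\zeta$, a contradiction. \cqfd

\section{Cusps with variable profile}\label{sec:cusps}

Let $M$ and $b$ be as in Theorem \ref{theo:lattice}. We fix $\eta\in\;]0,1[$ such
that $(2+\eta)^2+\eta\leq(1-\eta)\,b^2$, and we set
$$
m=n-1\quad\text{and}\quad s_+=m\,(1+\eta/2)<2m\,.
$$

\subsection{Admissible metrics and excursions}

We fix a complete hyperbolic metric of finite volume on $M$, and pairwise disjoint
embedded closed cusp neighbourhoods, one for each cusp. Each of them is the
quotient of $\RR^m\times[0,+\infty[\,$, with the metric
$d\tau^2+e^{-2\tau}|dz|^2$, by a cocompact discrete group of Euclidean isometries.
We call $\tau$ the {\it height}.

A {\it profile} is a smooth map $a:[0,+\infty[\;\to[1,2+\eta]$, equal to $1$ near
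$0$, with $|a'|\leq\eta$. A metric on $M$ is {\it admissible} if it is the given one
outside the cusp neighbourhoods, and has in each of them the form
$$
d\tau^2+e^{-2u(\tau)}|dz|^2\,,\qquad u(\tau)=\int_0^\tau a\,,
$$
for some profile $a$. Such a metric is complete with finite volume. In a cusp, its
sectional curvatures lie between $-a^2$ and $-(a^2-a')$. Hence, after
multiplication of the metric tensor by $1-\eta$, all curvatures belong to
$[-b^2,-1]$. The other assertions of Theorems \ref{theo:lattice} and
\ref{theo:limits} are invariant under scaling, so we work with admissible metrics
from now on.

Let $H=\RR^m\times[0,+\infty[$ be a lift to $\wt M$ of one of the cusp
neighbourhoods, with profile $a$ and stabiliser $\Pi$, and let $o=(0,0)\in H$. For
every admissible metric, the vertical rays in $H$ are asymptotic geodesics, and $H$
is a horoball centred at their common endpoint $\xi$. In particular $H$ is convex.
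Let $D$ be the covering radius of $\Pi\,0$ in $\RR^m$. Every point of
$\ga\,\partial H$ is joined to a point of $\ga\Pi o$ by a path in $\ga\,\partial H$
of length at most $D$. This implies that the measures $E^s_x$ are finite for
$s>\delta$.

An {\it excursion} is a nontrivial geodesic segment with both endpoints on the
boundary of one translate of $H$. Its {\it height} is the largest height of its
points. Let
$$
A(t)=\card\{p\in\Pi\;:\;d(o,po)\leq t\}\,.
$$
Assertion (2) below is a special case of estimates in \cite[\S 2]{DPPS19}.

\begin{lemm}\label{lem:excursion}
(1) An excursion of height $\tau$ has length in $[2\tau,2\tau+2\log 2]$, and its
endpoints are at Euclidean distance at most $2e^{u(\tau)}$. It spends a time at most
$2h+2\log 2$ at heights at most $h$.

\noindent(2) We have $A(t)\asymp e^{m\,u(t/2)}$ for $t\geq 0$.

\noindent(3) Let $s_k\to s$ and $R_k\to+\infty$. If $a=2s_k/m$ on
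$[t_k/2-R_k,\,t_k/2+R_k]$, then $A(t_k+r)/A(t_k)\to e^{sr}$ for every $r\in\RR$.
\end{lemm}

\dem Along a unit speed geodesic in $H$, the vector $e^{-2u}\dot z$ is constant.
For an excursion of height $\tau$, its norm is $e^{-u(\tau)}$. Let
$\varphi(v)=e^{u(\tau-v)-u(\tau)}$, so that $e^{-3v}\leq\varphi(v)\leq e^{-v}$. The
vertical speed at height $\tau-v$ is $\sqrt{1-\varphi(v)^2}$. Hence the length of the
excursion and the Euclidean distance between its endpoints are
\begin{equation}\label{eq:clairaut}
L(\tau)=2\tau+2\int_0^\tau\Big(\frac{1}{\sqrt{1-\varphi^2}}-1\Big)dv\,,
\qquad
\rho(\tau)=2e^{u(\tau)}\int_0^\tau\frac{\varphi^2}{\sqrt{1-\varphi^2}}\;dv\,.
\end{equation}
Both integrands increase with $\varphi$. For $\varphi(v)=e^{-v}$, their integrals
over $]0,+\infty[$ are $\log 2$ and $1$ respectively. This gives the first claims of
(1). The last one follows in the same way, since if $h\leq\tau$, the vertical speed
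at height $h-v$ is at least $\sqrt{1-e^{-2v}}$.

The distance from $o$ to $(z,0)$ is an increasing function of $|z|$, since
horizontal contractions shorten paths. Therefore, for some $c_\Pi>0$, as
$\tau\to+\infty$,
$$
A(L(\tau))=\card\{p\in\Pi\;:\;|p\,0|\leq\rho(\tau)\}\sim c_\Pi\,\rho(\tau)^m\,.
$$
The function $L$ is continuous, $u$ is Lipschitz, and $\rho(\tau)\asymp e^{u(\tau)}$
for $\tau\geq 1$. This proves (2).

Under the assumptions of (3), choose $\tau_k(r)$ with $L(\tau_k(r))=t_k+r$, so that
$\tau_k(r)=t_k/2+\bigO(1)$. For $\tau=\tau_k(r)$, the function $\varphi$ converges
pointwise to $v\mapsto e^{-2sv/m}$. By dominated convergence, the two integrals in
Equation \eqref{eq:clairaut} have positive limits which do not depend on $r$. Thus
$\tau_k(r)-\tau_k(0)\to r/2$ and $\rho(\tau_k(r))/\rho(\tau_k(0))\to e^{sr/m}$, which
proves (3). \cqfd

\subsection{Stability of the critical exponent}

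For an admissible metric $\mathfrak g$, we denote by $d_{\mathfrak g}$ its distance
on $\wt M$, by $P_{\mathfrak g}(s)=\sum_{\ga\in\Ga}e^{-s\,d_{\mathfrak g}(o,\ga o)}$
the Poincar\'e series, and by $\delta(\mathfrak g)$ the critical exponent.

\begin{lemm}\label{lem:stability}
Let $\mathfrak g$ be admissible with profile $a$ in $H$, let $\theta>0$ and let
$\sigma>\max\{\theta,\delta(\mathfrak g)\}$. The following holds for every $T$ large
enough. Let $\bar{\mathfrak g}$ be obtained from $\mathfrak g$ by replacing $a$ with
a profile $\bar a$, whose primitive is $\bar u$, such that
$$
\bar a=a\ \text{ on }[0,T]\qquad\text{and}\qquad
m\,\bar u(\tau)\leq 2\theta\tau\ \text{ for all }\tau\geq T\,.
$$
Then $\delta(\bar{\mathfrak g})\leq\sigma$.
\end{lemm}

\dem Let $\ga\in\Ga$. Consider the excursions of height at least $T$ contained in
the $\bar{\mathfrak g}$-geodesic $[o,\ga o]$, and let $j_1,\dots,j_q$ be the integer
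parts of their heights. The $q+1$ remaining segments have the same lengths for
$\mathfrak g$ and $\bar{\mathfrak g}$. Moving the endpoints of these excursions by at
most $D$ to orbit points in the same horospheres, we obtain
$\ga=\ga_0\,p_1\ga_1\cdots p_q\ga_q$, with $p_i\in\Pi$ and
$$
d_{\bar{\mathfrak g}}(o,\ga o)\geq
\sum_{i=0}^q\big(d_{\mathfrak g}(o,\ga_io)-2D\big)+\sum_{i=1}^q2j_i\,,
\qquad |p_i\,0|\leq 2D+2e^{\bar u(j_i+1)}\,,
$$
by Lemma \ref{lem:excursion} (1). Given $j_i$, there are at most
$Ce^{2\theta(j_i+1)}$ possibilities for $p_i$, where $C$ depends only on $\Pi$. Hence
$$
P_{\bar{\mathfrak g}}(\sigma)\leq\sum_{q\geq 0}
\big(e^{2\sigma D}P_{\mathfrak g}(\sigma)\big)^{q+1}
\Big(\sum_{j\geq T-1}Ce^{2\theta(j+1)-2\sigma j}\Big)^q\,,
$$
which is finite if $T$ is large. \cqfd

\subsection{Creating a divergent metric}

We use two results of Dal'Bo, Otal and Peign\'e \cite[Prop.~2 and Theo.~A]{DOP00}
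on geometrically finite groups in pinched negative curvature. A divergent parabolic
subgroup has strictly smaller critical exponent than the group. If all parabolic
subgroups have strictly smaller exponent, then the group is divergent.

If all profiles of an admissible metric are eventually equal to $2$, then by Lemma
\ref{lem:excursion} (2), every maximal parabolic subgroup is divergent with exponent
$m$. For such a metric, $\Ga$ is therefore divergent with exponent larger than $m$.

\begin{prop}\label{prop:metric}
There exist an admissible metric $\mathfrak g$ whose profiles are all eventually at
least $2$, admissible metrics $\mathfrak g_k$, and numbers $T_k\geq k$, $t_k$ and
$s_k\leq s_+$ for $k\geq 1$, with the following properties, where $a$, $u$ and
$\delta$ refer to $\mathfrak g$.
\begin{enumerate}
\item The group $\Ga$ is divergent for $\mathfrak g$, we have $\delta<s_+$, and every
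$s\in\;]\delta,s_+]$ is the limit of a subsequence of $(s_k)$.
\item We have $t_k/2\geq T_k+2+k$, and $a=2s_k/m$ on $[T_k+2,\,t_k/2+k]$.
\item The metrics $\mathfrak g_k$ and $\mathfrak g$ agree, except at heights larger
than $T_k$ in the translates of $H$, and for every $r\geq 0$,
$$
\card\{\ga\in\Ga\;:\;d_{\mathfrak g_k}(o,\ga o)\leq t_k+r\}\leq
\frac{1}{k\,t_k}\;e^{m\,u(t_k/2)+s_+r}\,.
$$
\end{enumerate}
\end{prop}

\dem We construct by induction metrics $\mathfrak g_k$ whose profiles are eventually
equal to $2$, and numbers $\theta_{k-1}$ larger than $\delta_k=\delta(\mathfrak g_k)$.
We denote by $a_k$ the profile of $\mathfrak g_k$ in $H$ and by $u_k$ its primitive.

\step{Step 1: The first metric.} The hyperbolic metric has critical exponent $m$.
In each cusp in turn, replace the constant profile $1$ by a profile with values in
$[1,2]$, equal to $1$ on a long initial interval and eventually equal to $2$. By
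Lemma \ref{lem:stability} with $\theta=m$, we obtain in this way a metric
$\mathfrak g_1$ with $\delta_1<\theta_0=s_+$. We fix a sequence $(q_k)$ in $[m,s_+]$
all of whose tails are dense in this interval.

\step{Step 2: The induction.} Since $\Ga$ is divergent for $\mathfrak g_k$, there
exist $\sigma_k\in\;]\delta_k,\theta_{k-1}[$ and a finite subset $G_k$ of $\Ga$ such
that
\begin{equation}\label{eq:partialsum}
\sum_{\ga\in G_k}e^{-\sigma_k\,d_{\mathfrak g_k}(o,\ga o)}\geq k\,.
\end{equation}
Let
$$
\epsilon=\frac{\sigma_k-\delta_k}{6}\,,\quad\theta_k=\delta_k+5\epsilon\,,\quad
s_k=\max\{q_k,\sigma_k\}\,,\quad
\lambda_j=\frac{s_k-m}{s_k-\delta_k-j\epsilon}\quad(j=2,3)\,.
$$
Since $\delta_k>m$, we have $1<\lambda_2<\lambda_3$. For $T$ large, let $a_{k+1}$ be a
profile equal to $a_k$ on $[0,T]$, to $2s_k/m$ on $[T+2,\lambda_3T]$, to $2$ on
$[\lambda_3T+2,+\infty[\,$, and monotone on the two remaining intervals. It exists
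since $2\leq 2s_k/m\leq 2+\eta$. Keeping the other cusps unchanged, this defines
$\mathfrak g_{k+1}$. Let $t_k=2\lambda_2T$.

On $[T,\lambda_3T+2]$, we have $m\,u_{k+1}(\tau)=2mT+2s_k(\tau-T)+\bigO(1)$, uniformly
in $T$. By the choice of $\lambda_j$, this gives
$$
m\,u_{k+1}(\lambda_jT)=2(\delta_k+j\epsilon)\lambda_jT+\bigO(1)\qquad(j=2,3)\,.
$$
The ratio $(mT+s_k(\tau-T))/\tau$ increases with $\tau$, and the derivative of
$m\,u_{k+1}$ beyond $\lambda_3T+2$ is $2m<2\delta_k$. Hence, if $T$ is large,
\begin{align}
m\,u_{k+1}(\tau)&\leq 2(\delta_k+4\epsilon)\,\tau\quad\text{for all }\tau\geq T\,,
\label{eq:below}\\
e^{m\,u_{k+1}(t_k/2)}&\geq k\,t_k\;P_{\mathfrak g_k}(\delta_k+\epsilon)\;
e^{(\delta_k+\epsilon)t_k}\,.\label{eq:above}
\end{align}
We fix $T=T_k\geq k$ so large that these inequalities hold, and that
\begin{itemize}
\item $T_k$ is larger than the endpoints of the intervals used in the previous
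stages, and than the heights reached by the $\mathfrak g_k$-geodesics $[o,\ga o]$ for
$\ga\in G_k$,
\item $T_k+2+k\leq\lambda_2T_k\leq\lambda_3T_k-k$,
\item Lemma \ref{lem:stability} applies to $\mathfrak g_k$ and $T_k$, both with
$(\theta,\sigma)=(\delta_k+4\epsilon,\,\delta_k+\frac92\epsilon)$ and with
$(\theta,\sigma)=(\theta_k,\sigma_k)$.
\end{itemize}
The first application of this lemma and Equation \eqref{eq:below} give
$\delta_{k+1}<\theta_k$, so the induction continues.

\step{Step 3: Conclusion.} The profiles $a_k$ are eventually constant in $k$ on each
bounded interval. Let $a$ be their limit and $\mathfrak g$ the associated metric.
Assertion (2) holds by construction. The cardinality in Assertion (3) is at most
$P_{\mathfrak g_k}(\delta_k+\epsilon)\,e^{(\delta_k+\epsilon)(t_k+r)}$, so (3) follows
from Equation \eqref{eq:above}.

We have $\theta_k<\sigma_k<\theta_{k-1}$. Applying Equation \eqref{eq:below} on each
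interval $[T_j,T_{j+1}]$ with $j\geq k$, we get $m\,u(\tau)\leq 2\theta_k\tau$ for all
$\tau\geq T_k$. The second application of Lemma \ref{lem:stability} gives
$\delta\leq\sigma_k$. Thus $\delta$ is at most the limit $\sigma_\infty$ of the
decreasing sequence $(\sigma_k)$. On the other hand,
$d_{\mathfrak g}(o,\ga o)\leq d_{\mathfrak g_k}(o,\ga o)$ for $\ga\in G_k$, so that
$P_{\mathfrak g}(\sigma_\infty)=+\infty$ by Equation \eqref{eq:partialsum}. Hence
$\delta=\sigma_\infty$ and $\Ga$ is divergent. The claim on $(s_k)$ follows from the
choice of $(q_k)$. \cqfd

\section{Counting and equidistribution in finite volume}\label{sec:counting}

In this section, $M$ is endowed with the metric $\mathfrak g$ of Proposition
\ref{prop:metric}.

\medskip\noindent{\bf Proof of Theorem \ref{theo:limits}. }
Let $s\in\;]\delta,s_+]$ and $s'\in\;]\delta,s[\,$. We restrict $k$ to a subsequence
along which $s_k\to s$ and $s_k\geq s'$, and we set $A_k=A(t_k)$. By Lemma
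\ref{lem:excursion}, we have $A_k\asymp e^{m\,u(t_k/2)}$ and
\begin{equation}\label{eq:ratio}
A(t_k+r)/A_k\longrightarrow e^{sr}\quad\text{for every }r\in\RR\,.
\end{equation}
We first compute the contribution of each set $\ga_1\Pi\ga_2^{-1}$, and then show
that finitely many of these sets account for almost all the elements to be counted.

\step{Step 1: The main terms.} As $p\to\infty$ in $\Pi$, the points $py$ and
$p^{-1}o$ converge to $\xi$. Hence $d(x,py)-d(o,py)\to\beta_\xi(x,o)=\ell(x,H)$ and
$d(p^{-1}o,y)-d(p^{-1}o,o)\to\ell(y,H)$. Applying this to $\ga_1^{-1}x$ and
$\ga_2^{-1}y$, for fixed $\ga_1,\ga_2\in\Ga$, we obtain
\begin{equation}\label{eq:distance}
d(x,\ga_1p\ga_2^{-1}y)=\ell(x,\ga_1H)+d(o,po)+\ell(y,\ga_2H)+\smallo(1)\,.
\end{equation}
Moreover, if $\ga=\ga_1p\ga_2^{-1}$, then $(\ga y,\ga^{-1}x)\to(\ga_1\xi,\ga_2\xi)$.
By Equation \eqref{eq:ratio}, the part of the left hand side of Equation
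\eqref{eq:orbit} indexed by $\ga_1\Pi\ga_2^{-1}$ converges to
\begin{equation}\label{eq:atom}
e^{-s\,\ell(x,\ga_1H)-s\,\ell(y,\ga_2H)}\;\Delta_{\ga_1\xi}\otimes\Delta_{\ga_2\xi}\,.
\end{equation}

\step{Step 2: The remaining terms.} By Proposition \ref{prop:metric} (2), and since
$a\leq 2s_+/m$, the difference $m\,u(t/2)-m\,u(t_k/2)$ is at most
$s_k(t-t_k)+\bigO(1)$ if $2T_k-2D\leq t\leq t_k$, and at most $s_+(t-t_k)$ if
$t\geq t_k$. Hence, uniformly in $k$ large and $r,r'\geq 0$,
\begin{equation}\label{eq:domination}
\card\{p\in\Pi\;:\;2T_k-2D\leq d(o,po)\leq t_k+r-r'\}
=\bigO\big(A_k\,e^{s_+r-s'r'}\big)\,.
\end{equation}

Let $r\geq 0$ and let $\ga\in\Ga$ satisfy $d(o,\ga o)\leq t_k+r$. If $[o,\ga o]$ has no
excursion of height at least $T_k$, then $d_{\mathfrak g_k}(o,\ga o)\leq t_k+r$. By
Proposition \ref{prop:metric} (3), there are $\bigO(A_ke^{s_+r}/k)$ such elements.
Otherwise, moving the endpoints of such an excursion to orbit points, we may write
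$\ga=\ga_1p\ga_2^{-1}$ with $p\in\Pi$ and
$$
2T_k-2D\leq d(o,po)\leq d(o,\ga o)+4D-d(o,\ga_1o)-d(o,\ga_2o)\,.
$$
For a finite subset $F$ of $\Ga$, let $\varepsilon(F)=\sum_{\ga\notin F}e^{-s'd(o,\ga o)}$,
which is finite and tends to $0$ as $F$ exhausts $\Ga$. Summing Equation
\eqref{eq:domination} over the pairs $(\ga_1,\ga_2)\notin F\times F$, we obtain,
uniformly in $k$, $r$ and $F$,
\begin{equation}\label{eq:tight}
\card\{\ga\in\Ga-F\,\Pi F^{-1}\;:\;d(o,\ga o)\leq t_k+r\}
=\bigO\big(A_k\,e^{s_+r}\,(\varepsilon(F)+1/k)\big)\,.
\end{equation}

\step{Step 3: Orbit points and volumes.} The set $\ga_1\Pi\ga_2^{-1}$ depends only on
the cosets $\ga_1\Pi$ and $\ga_2\Pi$. By Step 1 and Equation \eqref{eq:tight} with
$r=d(x,o)+d(y,o)$, the masses of the measures on the left hand side of Equation
\eqref{eq:orbit} have upper limit at most $\|E^s_x\|\,\|E^s_y\|$. Any limit point of
these measures dominates each of the measures \eqref{eq:atom}. As distinct pairs of
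cosets give distinct atoms, it dominates their sum $E^s_x\otimes E^s_y$. This proves
Equation \eqref{eq:orbit}.

We have $\Vol B(x,t)=\int_{z\in M}N_{x,z}(t)\,d\Vol(z)$. By Equation \eqref{eq:tight}
with $F=\emptyset$, for fixed $x$,
$$
N_{x,z}(t_k)\leq N_{o,o}\big(t_k+d(x,o)+d(z,\Ga o)\big)
=\bigO\big(A_k\,e^{s_+d(z,\,\Ga o)}\big)\,.
$$
In every cusp, the points of height $\tau$ are at distance at most $\tau+\bigO(1)$
from the image of $o$, and they form a hypersurface of area $\bigO(e^{-2m\tau})$.
Since $s_+<2m$, the function $e^{s_+d(z,\Ga o)}$ is integrable on $M$. Equation
\eqref{eq:volume} follows by dominated convergence.

\step{Step 4: Closed geodesics.} For $\alpha\in\Perp$, choose $\ga_\alpha\in\Ga$ such
that $\alpha$ is the image of the common perpendicular from $\ga_\alpha^{-1}H$ to $H$.
These elements represent the double cosets of $\Pi$ in $\Ga-\Pi$. Since
$\Pi\cap\ga_\alpha\Pi\ga_\alpha^{-1}$ is trivial, every element of $\Ga-\Pi$ is
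conjugate under $\Pi$ to $p\ga_\alpha$ for a unique pair $(\alpha,p)\in\Perp\times\,\Pi$.

Fix $\alpha$ and let $p\to\infty$ in $\Pi$. Then $p\ga_\alpha o\to\xi$ and
$(p\ga_\alpha)^{-1}o\to\ga_\alpha^{-1}\xi\neq\xi$. Hence $p\ga_\alpha$ is eventually
loxodromic, and its axis converges to the line from $\ga_\alpha^{-1}\xi$ to $\xi$.
Equation \eqref{eq:distance}, with $x=y$ on this line, shows that the associated
closed geodesic $c_{\alpha,p}$ has length
$$
d(o,po)+\ell(\alpha)+\smallo(1)\,.
$$
One period of $c_{\alpha,p}$ consists of a segment from $\ga_\alpha^{-1}H$ to $H$,
which converges to the common perpendicular, and of one excursion in $H$, whose
height tends to infinity. Thus $\Leb_{c_{\alpha,p}}\to\Leb_\alpha$. For $p$ large,
this excursion is the unique highest one in a period. So $c_{\alpha,p}$ is primitive,
and together with its highest excursion it determines the $\Pi$-conjugacy class of
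$p\ga_\alpha$, hence $(\alpha,p)$. By Equation \eqref{eq:ratio}, for every finite
subset of $\Perp$, the corresponding geodesics $c_{\alpha,p}$ contribute in the limit
exactly the corresponding terms of Equations \eqref{eq:percount} and
\eqref{eq:perequid}.

It remains to bound the other contributions. Let $c\in\Per(t_k)$. It meets the
complement of the cusp neighbourhoods, which is relatively compact. If $c$ has no
excursion of height at least $T_k$, it is therefore represented by some $\ga\in\Ga$
with $d_{\mathfrak g_k}(o,\ga o)\leq t_k+\bigO(1)$. By Proposition \ref{prop:metric}
(3), both the number and the total length of these closed geodesics are
$\bigO(A_k/k)$.

Otherwise, lift $c$ so that such an excursion starts within distance $D$ of $o$ in
$\partial H$, and let $p\in\Pi$ be such that it ends within distance $D$ of $po$.
Write the element of $\Ga$ translating this lift by one period as $p\ga$, where
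$\ga\notin\Pi$. Then
$$
2T_k-2D\leq d(o,po)\leq t_k+4D-d(o,\ga o)\,.
$$
By Lemma \ref{lem:excursion} (1), the time spent by $c$ in a given compact set is at
most $d(o,\ga o)+\bigO(1)$. By Equation \eqref{eq:domination}, the number of these
closed geodesics with $\ga\notin F$, and the total time they spend in this compact
set, are
$$
\bigO\Big(A_k\sum_{\ga\notin F}\big(1+d(o,\ga o)\big)\,e^{-s'd(o,\ga o)}\Big)\,.
$$
This sum tends to $0$ as $F$ exhausts $\Ga$. The closed geodesics with $\ga\in F$
belong to finitely many of the families $(c_{\alpha,p})_{p\in\Pi}$. This proves
Equations \eqref{eq:percount} and \eqref{eq:perequid}. \cqfd

\noindent{\bf Proof of Theorem \ref{theo:lattice}. }
The group $\Ga$ is divergent by Proposition \ref{prop:metric}. With the above
notation, let $F_k=\{p\in\Pi:t_k-1<d(o,po)\leq t_k\}$. By Equation \eqref{eq:ratio},
we have $\card F_k\sim(1-e^{-s})A_k$. By Equation \eqref{eq:tight} with $F=\emptyset$,
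Lemma \ref{lem:obstruction} applies with $\zeta=\xi$. Hence (E) and (M) fail.

Let $x=(0,\tau)\in H$. By Equations \eqref{eq:orbit} and \eqref{eq:volume}, for every
$s\in\;]\delta,s_+]$, the number $\|E^s_x\|/\|E^s_o\|$ is a limit point both of
$N_{x,o}(t)/N_{o,o}(t)$ and of $\Vol B(x,t)/\Vol B(o,t)$. Since $\ell(x,H)=-\tau$ and
$d(x,o)=\tau$, we have
$$
e^{s\tau}\leq\|E^s_x\|\leq e^{s\tau}\,\|E^s_o\|\,.
$$
Two distinct values of $s$ therefore give distinct limit points if $\tau$ is large
enough. \cqfd

\section{Kleinian groups}\label{sec:klein}

We now prove Theorem \ref{theo:klein}. Let $m=n-1$ and $\delta\in\;]0,m/2]$. We use
the upper halfspace model $\RR^m\times\;]0,+\infty[$ of $\HH^n_\RR$, with its
Euclidean norm $|\cdot|$, and we take $o=(0,1)$.

\subsection{Groups generated by inversions}

Let $e_1$ be a unit vector of $\RR^m$. For $j\geq 1$, let $D_j$ be the closed ball of
$\RR^m$ with centre $2^{-j}e_1$ and radius $2^{-j-3}$. If $j<j'$, the distance between
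$D_j$ and $D_{j'}$ is at least $2^{-j-2}$. We will choose finite sets $S_j$ of
inversions, called {\it generations}, subject to the following conditions. The
elements of $S_j$ are inversions in spheres of the same radius $r_j$, centred on
$\RR^m$, whose traces on $\RR^m$ are contained in $D_j$. Their centres are at mutual
distance at least $4r_j$, and with $r_0=1$,
\begin{equation}\label{eq:radii}
r_j\leq\min\{4^{-j-3},\;2^{-j}r_{j-1}\}\,.
\end{equation}
Let $W_j$ be the group generated by $S_1,\dots,S_j$, with $W_0$ trivial, and let
$W=\bigcup_jW_j$. The halfballs bounded by the spheres are pairwise disjoint, and a
nonempty reduced word maps the exterior of the unit ball, as well as $o$, into the
halfball of its first letter. Hence $W$ is discrete, and is the free product of the
groups of order $2$ generated by these inversions. The groups $W_j$ are
convex-cocompact.

Let $h(\ga)$ be the last coordinate of $\ga o$. It is equal to the conformal
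derivative $|\ga'(o)|$. Since $|\ga o|\leq 1$, the formula for the hyperbolic distance
gives, for all $\ga\in W$ and $y\geq 1$,
\begin{equation}\label{eq:heightdist}
0\leq d\big((0,y),\ga o\big)-\log\big(y/h(\ga)\big)\leq\log 2\,.
\end{equation}
We may therefore use $P_j(s)=\sum_{\ga\in W_j}h(\ga)^s$ as the Poincar\'e series of
$W_j$. We denote its critical exponent by $\delta_j$, with $\delta_0=0$.

Let $z(\iota)$ and $r(\iota)$ be the centre and the radius of a generator $\iota$. For
distinct generators, we have $|z(\iota)-z(\iota')|\geq 4\max\{r(\iota),r(\iota')\}$, and
we define
$$
w(\iota,\iota')=\frac{4\,r(\iota)\,r(\iota')}{|z(\iota)-z(\iota')|^2}\leq\frac14\,.
$$
By Equation \eqref{eq:radii},
\begin{equation}\label{eq:transition}
w(\iota,\iota')\leq r_{j'}\quad\text{if }\iota\in S_j,\ \iota'\in S_{j'}
\text{ and }j<j'\,.
\end{equation}
The derivative of $\iota$ at $p$ is $r(\iota)^2/|p-z(\iota)|^2$. If $p$ lies in the
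halfball of $\iota'\neq\iota$, then $|p-z(\iota)|$ is within a factor $2$ of
$|z(\iota')-z(\iota)|$. By the chain rule, every reduced word $\ga=\iota_1\cdots\iota_l$
with $l\geq 1$ satisfies
\begin{equation}\label{eq:product}
\frac{r(\iota_1)\,r(\iota_l)}{2}\;\prod_{i=1}^{l-1}\frac{w(\iota_i,\iota_{i+1})}{16}
\;\leq\;h(\ga)\;\leq\;
r(\iota_1)\,r(\iota_l)\prod_{i=1}^{l-1}w(\iota_i,\iota_{i+1})\,.
\end{equation}

The centres of each generation will form a {\it grid} of size $L$ and mesh $\omega$,
that is, a translate of $\omega\{0,\dots,L-1\}^m$.

\begin{lemm}\label{lem:combination}
Fix $S_1,\dots,S_{j-1}$, a number $\sigma\in\;]\delta_{j-1},m/2[$ and $\omega_0>0$.
There exists $\epsilon>0$ such that if the centres of $S_j$ form a grid of size $L$ and
mesh $\omega_0/L$, and if $L^mr_j^{2\sigma}\leq\epsilon$, then $\delta_j\leq\sigma$.
\end{lemm}

\dem Since $2\sigma<m$, for every $\iota\in S_j$ we have
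$$
\sum_{\iota'\in S_j-\{\iota\}}w(\iota,\iota')^\sigma\leq
\Big(\frac{2r_jL}{\omega_0}\Big)^{2\sigma}
\sum_{v\in\mathbb Z^m,\;0<\|v\|_\infty<L}|v|^{-2\sigma}=\bigO(L^mr_j^{2\sigma})\,.
$$
Let $Q$ be the sum of $h(\ga)^\sigma$ over the nontrivial elements $\ga$ of the group
$\langle S_j\rangle$. By Equation \eqref{eq:product}, we have $Q=\bigO(\epsilon)$ if
$\epsilon$ is small.

A M\"obius transformation $\ga$ which does not fix $\infty$ satisfies
$$
\frac{|\ga'(p)|}{|\ga'(o)|}=\frac{|o-\ga^{-1}\infty|^2}{|p-\ga^{-1}\infty|^2}\,.
$$
If $\ga$ is a nontrivial element of one of the groups $W_{j-1}$ and
$\langle S_j\rangle$, and if $p$ lies in the halfball of a generator of the other one,
then this ratio is at most $C=2\cdot 4^{j+1}$. Writing the elements of
$W_j=W_{j-1}*\langle S_j\rangle$ in normal form, we obtain by the chain rule
$$
P_j(\sigma)\leq\sum_{q\geq 0}\big(C^\sigma P_{j-1}(\sigma)\big)^{q+1}(C^\sigma Q)^q\,,
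$$
which is finite if $\epsilon$ is small. \cqfd

\subsection{Choosing the generations}

The odd generations will make the group divergent, and the even ones will prevent
equidistribution.

\begin{prop}\label{prop:generations}
The generations may be chosen so that $\delta_j<\delta$ for every $j$, and
\begin{enumerate}
\item if $j$ is odd, then $P_j(\delta)\geq j$,
\item if $j$ is even, then the grid of $S_j$ has size at least $j$, we have
$w(\iota,\iota')\leq 1/j$ for all distinct $\iota,\iota'\in S_j$, and
$$
\card\{\ga\in W_{j-1}\;:\;h(\ga)\geq e^{-j}r_j^2\}\leq\frac1j\,\card S_j\,.
$$
\end{enumerate}
\end{prop}

\dem Assume that $S_1,\dots,S_{j-1}$ have been chosen, and fix
$\delta_{j-1}<\theta'<\theta<\sigma<\delta$. All grids below are centred at the centre
of $D_j$.

\step{Case 1: $j$ is odd.} Since the series $\sum|v|^{-m}$ over
$\mathbb N^m-\{0\}$ diverges, we may fix $L\geq 3$ such that for every
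$v_0\in\{0,\dots,L-1\}^m$,
\begin{equation}\label{eq:rowsum}
\sum_{v\in\{0,\dots,L-1\}^m,\;v\neq v_0}(8\,|v-v_0|)^{-m}\geq 1\,.
\end{equation}
Take a grid of size $L$ whose mesh $\omega$ is so small that every radius
$r\in\;]0,\omega/4]$ gives an allowed generation $S_j$. Let $\delta_j(r)$ be the
resulting critical exponent. By Lemma \ref{lem:combination}, we have
$\delta_j(r)\leq\sigma$ for $r$ small. If $r=\omega/4$, then by Equations
\eqref{eq:product} and \eqref{eq:rowsum}, the sum of $h(\ga)^{m/2}$ over the reduced
words of length $l$ in $S_j$ has a positive lower bound independent of $l$. Hence
$\delta_j(\omega/4)\geq m/2\geq\delta$.

The function $\delta_j(r)$ is continuous. Indeed, on the halfball of any other
generator, each generator has derivative at most $1/4$, and its partial derivative
with respect to $r$ has norm at most $1$. By induction on the length $l$ of $\ga$, the
derivative of $\ga o$ with respect to $r$ has norm at most $4/3$. By the chain rule,
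$\partial_r\log h(\ga)=\bigO(l)$, locally uniformly in $r$. As $-\log h(\ga)\geq l\log 4$,
a small change of $r$ multiplies all the numbers $\log h(\ga)$ by factors uniformly
close to $1$, which proves the claim.

Let $r_*$ be the smallest radius with $\delta_j(r_*)=\delta$. Convex-cocompact groups
are divergent \cite{Sul79}, so $P_j(\delta)=+\infty$ when $r=r_*$. By Fatou's lemma,
any $r_j<r_*$ close enough to $r_*$ gives $P_j(\delta)\geq j$ and $\delta_j<\delta$.

\step{Case 2: $j$ is even.} Fix $\omega_0>0$ small compared with the radius of $D_j$.
Take a grid of size $L$ and mesh $\omega_0/L$, and let $r_j=L^{-m/(2\theta)}$, so that
$\card S_j=r_j^{-2\theta}$. Let $L\to+\infty$. Since $2\theta<m$, we have $r_jL\to 0$.
Hence the generation is eventually allowed, and its weights $w(\iota,\iota')$ tend
uniformly to $0$. Since $L^mr_j^{2\sigma}=r_j^{2(\sigma-\theta)}\to 0$, Lemma
\ref{lem:combination} gives $\delta_j\leq\sigma$ for $L$ large. Finally,
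$$
\card\{\ga\in W_{j-1}\;:\;h(\ga)\geq e^{-j}r_j^2\}\leq
P_{j-1}(\theta')\,e^{j\theta'}r_j^{-2\theta'}=\smallo(\card S_j)\,.
$$
Any large enough $L$ is therefore suitable. \cqfd

\subsection{Proof of Theorem \ref{theo:klein}}

Choose the generations as in Proposition \ref{prop:generations}, and let $\Ga$ be the
subgroup of index $2$ in $W$ consisting of the words of even length. It preserves the
orientation, and it is free by Kurosh's theorem.

\step{Step 1: Divergence and Zariski density.} The critical exponent of $W$ is
$\lim\delta_j$, by an argument of Sullivan \cite{Sul79}: a limit point of the
normalised Patterson-Sullivan densities of the groups $W_j$ is a conformal density for
$W$ of dimension $\lim\delta_j$, and the dimension of such a density is at least the
critical exponent. Thus this exponent is at most $\delta$. By Proposition
\ref{prop:generations} (1), the Poincar\'e series of $W$ diverges at $\delta$. Hence
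$W$ and $\Ga$ are divergent with critical exponent $\delta$.

The limit set of $\Ga$ meets the closed ball of every generator. A sphere or a
hyperplane of $\RR^m$ meets only $\bigO(L^{m-1})$ of the $L^m$ balls of a generation of
size $L$, and these sizes are unbounded. So the limit set is contained in no proper
round subsphere of $\partial_\infty\HH^n_\RR$, and $\Ga$ is Zariski-dense.

\step{Step 2: Counting at the even generations.} For a reduced word, consider the
$l+1$ factors in the upper bound of Equation \eqref{eq:product}. We place $r(\iota_1)$
before the first letter, $w(\iota_i,\iota_{i+1})$ between consecutive letters, and
$r(\iota_l)$ after the last letter. All these factors are at most $1/4$. If the word has
letters of generation at least $J$, then by Equation \eqref{eq:transition}, the factor
before the first of them and the factor after the last of them are at most $r_J$. In
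particular,
\begin{equation}\label{eq:gap}
h(\ga)\leq r_J^2\quad\text{for all }\ga\in W-W_{J-1}\,.
\end{equation}

Fix $r\geq 0$, let $k$ be even and large, and let $\ga\in W-W_{k-1}$ satisfy
$h(\ga)\geq e^{-r}r_k^2$. By Equations \eqref{eq:gap} and \eqref{eq:radii}, we have
$\ga\in W_k$. Remove the factor before the first letter of generation $k$ and the
factor after the last one. The product of the remaining factors is at least $e^{-r}$.
So each of them is at least $e^{-r}$, and there are at most $r/\log 4$ of them.

If $\ga$ had two letters of generation $k$, the factor after the first one would be a
remaining factor, and would be at most $\max\{1/k,r_k\}<e^{-r}$. Hence
$\ga=\ga_1\iota\ga_2$, with $\iota\in S_k$ and with $\ga_1,\ga_2\in W_{k-1}$ of bounded
length. If $\ga_1$ or $\ga_2$ has a letter of generation at least $J$, then some
remaining factor is at most $r_J$, so that $r_J\geq e^{-r}$. Thus $\ga_1$ and $\ga_2$
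belong to a finite set which depends only on $r$.

Let $t_k=-2\log r_k$. By the above, by Proposition \ref{prop:generations} (2) and by
Equation \eqref{eq:heightdist}, the orbital function of $\Ga$ satisfies, for every
$r\geq 0$, as $k\to+\infty$ through even values,
$$
N_{o,o}(t_k+r)=\bigO(\card S_k)\,.
$$

\step{Step 3: Conclusion.} Fix $\iota_0\in S_1$, and for $k$ even let
$F_k=\{\iota\iota_0:\iota\in S_k\}\subset\Ga$. For $\iota\in S_k$, we have
$h(\iota\iota_0)=r_k^2\,h(\iota_0)/|\iota_0o-z(\iota)|^2\asymp r_k^2$. Hence there
exists $c>0$ such that $|d(o,\ga o)-t_k|\leq c$ for all $k$ and $\ga\in F_k$. The sets
$F_k\,o$ converge to the point $0$ of $\RR^m$. By Lemma \ref{lem:obstruction}, the
properties (E) and (M) fail.

Let $x=(0,e^{c+1})$. By Equations \eqref{eq:heightdist} and \eqref{eq:gap}, every
$\ga\in\Ga$ with $d(x,\ga o)\leq t_k+c$ belongs to $W_{k-1}$ and satisfies
$h(\ga)\geq r_k^2$. By Proposition \ref{prop:generations} (2),
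$$
\frac{N_{x,o}(t_k+c)}{N_{o,o}(t_k+c)}\leq\frac1k\,.
$$
If (R) held, then $N_{x,o}(t)/N_{o,o}(t)$ would tend to $0$, and so would the smaller
ratio $N_{o,o}(t-c-1)/N_{o,o}(t)$. The orbital function would then grow faster than any
exponential, which is impossible since $\delta$ is finite. Hence (R) fails. \cqfd

{\small
\begin{thebibliography}{DPPS19}

\bibitem[Bab02]{Bab02} M.~Babillot. {\it On the mixing property for hyperbolic
systems}. Israel J. Math. {\bf 129} (2002) 61--76.

\bibitem[Chu67]{Chu67} K.~L.~Chung. {\it Markov chains with stationary transition
probabilities}. Second edition, Springer, 1967.

\bibitem[Dal00]{Dal00} F.~Dal'Bo. {\it Topologie du feuilletage fortement stable}.
Ann. Inst. Fourier {\bf 50} (2000) 981--993.

\bibitem[DOP00]{DOP00} F.~Dal'Bo, J.-P.~Otal and M.~Peign\'e. {\it S\'eries de
Poincar\'e des groupes g\'eom\'etriquement finis}. Israel J. Math. {\bf 118} (2000)
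109--124.

\bibitem[DPPS17]{DPPS17} F.~Dal'Bo, M.~Peign\'e, J.-C.~Picaud and A.~Sambusetti.
{\it Convergence and counting in infinite measure}. Ann. Inst. Fourier {\bf 67}
(2017), arXiv:1503.03895.

\bibitem[DPPS19]{DPPS19} F.~Dal'Bo, M.~Peign\'e, J.-C.~Picaud and A.~Sambusetti.
{\it Asymptotic geometry of negatively curved manifolds of finite volume}. Ann. Sci.
\'Ec. Norm. Sup\'er. {\bf 52} (2019), arXiv:1503.03971.

\bibitem[Mar69]{Mar69} G.~Margulis. {\it Applications of ergodic theory to the
investigation of manifolds of negative curvature}. Funct. Anal. Appl. {\bf 3} (1969)
335--336.

\bibitem[OP19]{OP19} H.~Oh and W.~Pan. {\it Local mixing and invariant measures for
horospherical subgroups on abelian covers}. Int. Math. Res. Not. (2019).

\bibitem[PS94]{PS94} M.~Pollicott and R.~Sharp. {\it Orbit counting for some discrete
groups acting on simply connected manifolds with negative curvature}. Invent. Math.
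{\bf 117} (1994) 275--302.

\bibitem[Rob03]{Rob03} T.~Roblin. {\it Ergodicit\'e et \'equidistribution en courbure
n\'egative}. M\'em. Soc. Math. France {\bf 95} (2003).

\bibitem[Sul79]{Sul79} D.~Sullivan. {\it The density at infinity of a discrete group
of hyperbolic motions}. Publ. Math. IH\'ES {\bf 50} (1979) 171--202.

\bibitem[Vid19]{Vid19} P.~Vidotto. {\it Ergodic properties of some negatively curved
manifolds with infinite measure}. M\'em. Soc. Math. France {\bf 160} (2019),
arXiv:1707.06056.

\end{thebibliography}
}

\end{document}
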